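\documentclass[a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{sub}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ch}{\operatorname{CH}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\knum}{K_0^{\operatorname{num}}}
\newcommand{\chnum}{\operatorname{CH}_{\operatorname{num}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The toric surface of an exceptional sequence]
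{The toric surface of an exceptional sequence, without mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perling proved that a numerically exceptional sequence of maximal length on a
numerically rational surface determines a complete toric surface whose singular points
are $T$-singularities of type $\frac{1}{e^2}(1, ke - 1)$ with $k$ and $e$ coprime. We
give a short proof which uses no mutations and no classification of minimal cases. The
fan is written down explicitly from the ranks and anticanonical degrees of the objects.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this article is to give a direct explanation of why exceptional sequences
on surfaces produce toric surfaces. The phenomenon was discovered by Hille and Perling
\cite{HP11} for line bundles on rational surfaces, where the toric surface is smooth. In
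higher rank, singularities appear. The model case is $\mathbb{P}^2$, whose
$\Q$-Gorenstein degenerations include the planes $\mathbb{P}(e^2, f^2, g^2)$ with
$e^2 + f^2 + g^2 = 3efg$ (Hacking and Prokhorov \cite{HP10}), and whose exceptional
bundles arise from the singular points of its degenerations (Hacking \cite{Hac13}). The
general statement is the main theorem of Perling \cite[Theorem 11.3]{Per18}. We prove it
in the following form, in which the singularities are named explicitly.

\begin{theorem*}[\ref{main}]
Let $\mathbf{E} = \sh{E}_1, \dots, \sh{E}_n$ be a numerically exceptional sequence of
maximal length on a numerically rational surface $X$. Put $e_i = \rk \sh{E}_i$ and
$d_i = -K_X \cdot c_1(\sh{E}_i)$, and suppose that no $e_i$ vanishes. Then
$\gcd\{e_i, d_i\} = 1$ for all $i$, and $\mathbf{E}$ canonically determines a complete
toric surface $Y(\mathbf{E})$ with $n$ torus fixpoints. The $i$-th fixpoint is smooth if
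$e_i^2 = 1$ and is a $T$-singularity of type $\frac{1}{e_i^2}(1, d_i e_i - 1)$ otherwise.
There is a natural ring isomorphism $\Ch^*(Y(\mathbf{E}))_\Q \to \chnum^*(X)_\Q$ taking
$K_{Y(\mathbf{E})}$ to $K_X$.
\end{theorem*}

The terminology is that of \cite{Per18}. We write $\chnum^*(X)$ for the Chow ring modulo
numerical equivalence and $\knum(X)$ for $K_0(X)$ modulo the kernel of the Euler form
$\chi$.

\begin{definition*}
Let $X$ be a smooth complete surface over a field and let $n = \rk \knum(X)$. The surface
is {\em numerically rational} if $\chi(\sh{O}_X) = 1$ and $K_X^2 = 12 - n$. A sequence
$\sh{E}_1, \dots, \sh{E}_r$ in $D^b(X)$ is {\em numerically exceptional} if
$\chi(\sh{E}_i, \sh{E}_i) = 1$ for all $i$ and $\chi(\sh{E}_j, \sh{E}_i) = 0$ for
$j > i$. It has {\em maximal length} if $r = n$.
\end{definition*}

Perling obtains vectors $l_1, \dots, l_n \in \Z^2$ as the Gale dual of the classes
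$A_i = c_1(\sh{E}_{i + 1})/e_{i + 1} - c_1(\sh{E}_i)/e_i$. The difficulty is to show that
these vectors are primitive, that they go around the origin only once, and that the cones
between them have the asserted type. In \cite[\S\S 7--11]{Per18} all three points are
settled by mutation. The sequence is reduced to one with three or four objects of nonzero
rank, these cases are classified (the first by way of the Markov equation), and the
conclusions are carried back through the mutations. Objects of rank zero arise along the
way and need their own theory. Kuznetsov \cite{Kuz17} simplified and generalized this
reduction, recasting it as a minimal model program for pseudolattices; for the toric
surface and its singularities he refers to \cite{Per18}.

We use no reduction. Let $T_i \in \SL_2(\Z)$ be the transvection
$x \mapsto x + \det(x, v_i) v_i$ along $v_i = (e_i, d_i)$, and {\em define}
$$
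l_i := T_1 \cdots T_i \, (0, -1).
$$
These vectors are visibly primitive, and the cone spanned by $l_{i - 1}, l_i$ is a
translate under $\SL_2(\Z)$ of the cone spanned by $(0, -1)$ and $(e_i^2, d_i e_i - 1)$.
Three steps remain.
\begin{enumerate}[1)]
\item The $l_i$ obey the same three-term recurrence as the linear relations among the
$A_i$. A dimension count then shows that they are periodic and Gale dual to the $A_i$.
\item A second turn around the origin would produce two orthogonal divisor classes of
positive square, which the Hodge index theorem forbids.
\item Periodicity gives a relation among transvections. Counting its letters in the
braid group yields $K_X^2 + \sum_{i = 1}^n \gcd\{e_i, d_i\}^2 = 12$. Since
$K_X^2 = 12 - n$, every gcd is $1$.
\end{enumerate}

For instance, let $\sh{T}$ be the tangent bundle of $\mathbb{P}^2$. The sequence
$\sh{T}, \sh{O}(2), \sh{O}(4)$ has $v_1, v_2, v_3 = (2, 9), (1, 6), (1, 12)$, and the
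formula gives $l_1, l_2, l_3 = (4, 17), (-1, -4), (0, -1)$. As $l_1 + 4 l_2 + l_3 = 0$,
we get $\mathbb{P}(1, 1, 4)$.

The same three steps also give the version of the theorem in which objects of rank zero
are allowed \cite[Theorem 11.1]{Per18}; see Theorem \ref{mainzero}. Perling's other
result, that every sequence can be mutated to rank one \cite[Theorem 10.9]{Per18}, is
neither used nor reproved. We rely only on Riemann--Roch, Serre duality, the Hodge index
theorem, the standard presentation of $\SL_2(\Z)$, and textbook facts on toric surfaces.

Several of the ingredients have a history. Toric systems, their contractions and their
Gale duals come from \cite{HP11, Per18}, and computing intersection numbers as the Euler
form on classes of rank zero follows \cite{Kuz17}. For del Pezzo surfaces, the polygon
has been described directly through the dual exceptional sequence by Bousseau
\cite{Bou26} (for very strong sequences, using ranks and degrees) and by Nordskova and
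Van den Bergh \cite[Theorem 8.5]{NV26} (for full sequences of vector bundles). These are
the closest precedents for our formula for the $l_i$. Products of transvections along
rank--degree vectors are familiar from genus one Lefschetz fibrations; see Harder and
Thompson \cite{HT20}. The Hodge index theorem is also used in \cite{Per18, Kuz17}. Our
way of applying it is the nodal domain argument of discrete oscillation theory, as it is
used for Colin de Verdi\`ere matrices \cite{vdH95, LS99}. Extracting the number $12$ from
a central extension of $\SL_2(\Z)$ is the method of Poonen and Rodriguez-Villegas
\cite{PR00}.

\smallskip

\paragraph{\bf Overview}
Sections \ref{generalities} and \ref{systems} extract the numerical data of an
exceptional sequence. The three steps above occupy Sections \ref{galesection},
\ref{windingsection} and \ref{twelvesection}. The theorems are deduced in Section
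\ref{mainsection}, and Section \ref{remarkssection} comments on their hypotheses. An
appendix states the toric facts that we need.

\section{Some preliminaries}\label{generalities}

\begin{sub}[\bf Conventions]
Throughout, $X$ is a numerically rational surface and $n = \rk \knum(X)$. The Chern
character identifies $\knum(X)_\Q$ with
$\chnum^*(X)_\Q = \Q \oplus \chnum^1(X)_\Q \oplus \Q$. So $\chnum^1(X)_\Q$ has dimension
$n - 2$ and, by the Hodge index theorem, signature $(1, n - 3)$. The rank of an object
$\sh{E}_i$ is denoted $e_i$; it may be negative.
\end{sub}

\begin{sub}[\bf Riemann--Roch]
We need two consequences of the Riemann--Roch formula. The first is that
$K_X \cdot D \equiv D^2 \pmod 2$ for every integral divisor class $D$. The second is
\begin{equation}\label{RR}
\chi(\alpha, \beta) = -c_1(\alpha) \cdot c_1(\beta)
\quad \text{for all } \alpha, \beta \in \knum(X)_\Q \text{ of rank zero}.
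\end{equation}
\end{sub}

\begin{sub}[\bf Cyclic extension]
A numerically exceptional sequence $\sh{E}_1, \dots, \sh{E}_r$ will always be extended to
all $i \in \Z$ by $\sh{E}_{i + r} = \sh{E}_i \otimes \omega_X^{-1}$. Then
\begin{equation}\label{helix}
\chi(\sh{E}_i, \sh{E}_i) = 1 \quad \text{and} \quad
\chi(\sh{E}_j, \sh{E}_i) = 0 \ \text{ for } i < j < i + r.
\end{equation}
Indeed, after twisting we may assume $1 \leq i \leq r$. The only new case is $j > r$,
where Serre duality gives $\chi(\sh{E}_j, \sh{E}_i) = \chi(\sh{E}_i, \sh{E}_{j - r}) = 0$.
\end{sub}

\begin{sub}\label{coprimeranks}
The Gram matrix of a numerically exceptional sequence has determinant $1$. As $\chi$ is
integral, a sequence of maximal length is therefore a $\Z$-basis of $\knum(X)$. Since
$\sh{O}_X$ has rank one, it follows that $\gcd\{e_1, \dots, e_n\} = 1$.
\end{sub}

\section{Toric systems with degrees}\label{systems}

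\begin{lemma}\label{intersections}
Let $\sh{E}_1, \dots, \sh{E}_r$ be a numerically exceptional sequence with $r \geq 3$ and
all $e_i \neq 0$. The classes
$A_i := c_1(\sh{E}_{i + 1})/e_{i + 1} - c_1(\sh{E}_i)/e_i$ satisfy $A_{i + r} = A_i$,
$A_1 + \dots + A_r = -K_X$, and
\begin{equation}\label{T1}
A_{i - 1} \cdot A_i = \frac{1}{e_i^2}, \qquad
A_i \cdot A_j = 0 \ \text{ if } j \not\equiv i - 1, i, i + 1 \pmod r.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from $c_1(\sh{E}_{i + r}) = c_1(\sh{E}_i) - e_i K_X$. Put
$\xi_i = [\sh{E}_i]/e_i \in \knum(X)_\Q$. Then $\xi_{i + 1} - \xi_i$ has rank zero and
first Chern class $A_i$. For $i < j \leq i + r - 2$, formulas \eqref{RR} and
\eqref{helix} give
$$
A_i \cdot A_j = -\chi(\xi_{j + 1} - \xi_j, \ \xi_{i + 1} - \xi_i)
= \chi(\xi_j, \xi_{i + 1}),
$$
which is $1/e_j^2$ if $j = i + 1$ and zero otherwise.
\end{proof}

The following definition records everything that the next three sections use.

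\begin{definition}\label{systemdef}
Let $r \geq 3$ and let $V$ be a $\Q$-vector space of dimension $r - 2$ with a symmetric
form of signature $(1, r - 3)$. A {\em toric system with degrees} in $V$ consists of
elements $A_i \in V$ and integers $e_i \neq 0$ and $d_i$, for $i \in \Z$, subject to the
following conditions. The $A_i$ and $e_i$ are $r$-periodic and satisfy \eqref{T1}, we
have $\gcd\{e_1, \dots, e_r\} = 1$, and $K := -(A_1 + \dots + A_r)$ satisfies
\begin{equation}\label{T2}
-K \cdot A_i = \frac{d_{i + 1}}{e_{i + 1}} - \frac{d_i}{e_i} \quad \text{for all } i.
\end{equation}
\end{definition}

Summing \eqref{T2} over a period gives
\begin{equation}\label{dshift}
d_{i + r} = d_i + e_i K^2.
\end{equation}
As the $e_i$ have no common factor, this shows in particular that $K^2 \in \Z$.

\section{An explicit Gale dual}\label{galesection}

Until the end of Section \ref{twelvesection} we fix a toric system with degrees.

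\begin{sub}
Let $N = \Z^2$ and $M = \Hom(N, \Z)$. For $v \in N$ define $T_v \in \SL_2(\Z)$ by
$T_v(x) = x + \det(x, v) v$. We set
$$
u := (0, -1), \qquad v_i := (e_i, d_i), \qquad g_i := T_{v_1} \cdots T_{v_i}, \qquad
l_i := g_i u \qquad (i \geq 0),
$$
so that $g_0 = 1$ and $l_0 = u$. Every $l_i$ is primitive because $u$ is. From
$\det(u, v_i) = e_i$ we get $T_{v_i}^{\pm 1} u = u \pm e_i v_i$, and hence for $i \geq 1$
\begin{equation}\label{neighbours}
l_i = g_{i - 1}(u + e_i v_i), \qquad l_{i - 1} = g_i(u - e_i v_i), \qquad
\det(l_{i - 1}, l_i) = e_i^2.
\end{equation}
\end{sub}

\begin{proposition}\label{gale}
We have $l_{i + r} = l_i$ for all $i \geq 0$. The classes $A_1, \dots, A_r$ span $V$, and
the integral linear relations among them are exactly
$$
\sum_{i = 1}^r m(l_i) A_i = 0, \qquad m \in M.
$$
\end{proposition}

\begin{proof}
We first check that $x_i = l_i$ solves the recurrence
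\begin{equation}\label{recurrence}
\frac{1}{e_i^2} \, x_{i - 1} + A_i^2 \, x_i + \frac{1}{e_{i + 1}^2} \, x_{i + 1} = 0
\qquad (i \geq 1).
\end{equation}
By \eqref{neighbours}, the left hand side is the image under $g_i$ of
$$
\Big(\frac{1}{e_i^2} + A_i^2 + \frac{1}{e_{i + 1}^2}\Big) u
+ \Big(\frac{v_{i + 1}}{e_{i + 1}} - \frac{v_i}{e_i}\Big).
$$
The first summand is $(0, K \cdot A_i)$ by \eqref{T1} and the second is
$(0, -K \cdot A_i)$ by \eqref{T2}, so the sum vanishes.

A rational solution $(x_i)_{i \geq 0}$ of \eqref{recurrence} is determined by $x_0$ and
$x_1$, and $l_0, l_1$ is a basis of $N_\Q$. So the solutions form a $2$-dimensional space
$S$, which consists of the sequences $(m(l_i))_{i \geq 0}$ with $m \in M_\Q$.

Let $R$ be the space of $r$-periodic rational sequences with
$\sum_{i = 1}^r x_i A_i = 0$. Intersecting such a relation with $A_i$ gives
\eqref{recurrence}, so $R \subseteq S$. But $\dim R \geq r - \dim V = 2$. Hence $R = S$,
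the $A_i$ span $V$, and the $l_i$ are $r$-periodic.

Finally, the index in $N$ of the subgroup generated by the $l_i$ divides every
$\det(l_{i - 1}, l_i) = e_i^2$, so it is $1$. Thus $m \in M_\Q$ is integral on all $l_i$
if and only if $m \in M$.
\end{proof}

\section{The winding number}\label{windingsection}

By \eqref{neighbours}, the counterclockwise angle from $l_{i - 1}$ to $l_i$ lies strictly
between $0$ and $\pi$. As $l_r = l_0$, these angles for $1 \leq i \leq r$ add up to
$2 \pi w$ for some integer $w \geq 1$.

\begin{proposition}\label{winding}
We have $w = 1$. Hence the cones $\sigma_i$ spanned by $l_{i - 1}$ and $l_i$, for
$1 \leq i \leq r$, are the maximal cones of a complete fan.
\end{proposition}

\begin{proof}
Choose $m \in M$ such that all $x_i := m(l_i)$ are nonzero. Along the closed polygonal
path $l_0, l_1, \dots, l_r$ the argument increases strictly, so the path crosses the line
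$m = 0$ exactly $2w$ times. Therefore $\{i \in \Z/r\Z \mid x_i > 0\}$ is a proper subset
of $\Z/r\Z$ which consists of $w$ maximal cyclic intervals. For each such interval $I$,
Proposition \ref{gale} gives
$$
B_I := \sum_{i \in I} x_i A_i = -\sum_{j \notin I} x_j A_j,
\qquad \text{hence} \qquad
B_I^2 = -\sum_{i \in I, \ j \notin I} x_i x_j \, A_i \cdot A_j.
$$
By \eqref{T1}, only adjacent pairs $i, j$ contribute to the last sum. Such pairs exist,
and they satisfy $x_i > 0 > x_j$ and $A_i \cdot A_j > 0$. So $B_I^2 > 0$. If $J$ were a
second interval, no element of $J$ would be equal or adjacent to an element of $I$, and
so $B_I \cdot B_J = 0$. Then $B_I$ and $B_J$ would span a positive definite plane, which
the signature of $V$ excludes.
\end{proof}

\section{Ranks, degrees, and the number 12}\label{twelvesection}

\begin{sub}
A {\em lift} of $g \in \SL_2(\Z)$ is a continuous map $\gamma: \R \to \R$ which, for
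every nonzero $x \in \R^2$, sends the arguments of $x$ to arguments of $gx$. Every lift
is strictly increasing and commutes with $\theta \mapsto \theta + \pi$. The lifts form a
group $G$, which is a central extension of $\SL_2(\Z)$ by the infinite cyclic group
generated by $z: \theta \mapsto \theta + 2\pi$.

For $v \neq 0$, let $\tau_v$ be the lift of $T_v$ which fixes the arguments of $\pm v$.
It preserves the intervals of length $\pi$ between these arguments, and
$\det(x, T_v x) = \det(x, v)^2 \geq 0$. Therefore
\begin{equation}\label{smallstep}
\theta \leq \tau_v(\theta) < \theta + \pi \quad \text{for all } \theta.
\end{equation}
If $\gamma$ lifts $g$ and $k$ is a nonzero integer, then
\begin{equation}\label{conjugation}
\gamma \tau_v \gamma^{-1} = \tau_{gv} \quad \text{and} \quad \tau_{kv} = \tau_v^{k^2},
\end{equation}
since in each case the two sides lift the same matrix and have a common fixed point.
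\end{sub}

The next lemma is classical (compare \cite{PR00}). We derive it from the standard
presentation
$$
\SL_2(\Z) = \langle a, b \mid aba = bab, \ (aba)^4 = 1 \rangle, \qquad
a = T_{(1, 0)} = \begin{pmatrix} 1 & -1 \\ 0 & 1 \end{pmatrix}, \quad
b = T_{(0, 1)} = \begin{pmatrix} 1 & 0 \\ 1 & 1 \end{pmatrix},
$$
for which see e.g.\ \cite[Appendix A]{KT08}.

\begin{lemma}\label{degree}
There is a homomorphism $\nu: G \to \Z$ with $\nu(z) = 12$ and
$\nu(\tau_{(e, d)}) = \gcd\{e, d\}^2$ for all $(e, d) \neq 0$.
\end{lemma}

\begin{proof}
Put $\alpha = \tau_{(1, 0)}$ and $\beta = \tau_{(0, 1)}$. The matrix $ab$ takes $(1, 0)$
to $(0, 1)$, so $\alpha\beta\alpha = \beta\alpha\beta$ by \eqref{conjugation}. The matrix
$aba$ is the rotation by $\pi/2$, and the three factors of $\alpha\beta\alpha$ send
$0 \mapsto 0 \mapsto \pi/4 \mapsto \pi/2$. So $(\alpha\beta\alpha)^4 = z$.

Thus $a \mapsto \alpha$, $b \mapsto \beta$ defines a homomorphism from the braid group
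$B_3 = \langle a, b \mid aba = bab \rangle$ to $G$, compatible with the surjections onto
$\SL_2(\Z)$. In $B_3$, conjugation by $aba$ exchanges $a$ and $b$, so $(aba)^4$ is
central and generates the kernel of $B_3 \to \SL_2(\Z)$. This kernel maps isomorphically
onto $\langle z \rangle$, whence $B_3 \simeq G$. We can therefore define $\nu$ by
$\nu(\alpha) = \nu(\beta) = 1$, and then $\nu(z) = 12$. As $\SL_2(\Z)$ is transitive on
primitive vectors, \eqref{conjugation} shows that $\tau_{(e, d)}$ is conjugate to
$\alpha^{k^2}$ with $k = \gcd\{e, d\}$.
\end{proof}

\begin{proposition}\label{twelve}
We have $K^2 + \sum_{i = 1}^r \gcd\{e_i, d_i\}^2 = 12$.
\end{proposition}

\begin{proof}
By Lemma \ref{degree} it suffices to show that
\begin{equation}\label{monodromy}
\tau_{v_1} \cdots \tau_{v_r} \, \tau_u^{K^2} = z.
\end{equation}
The left hand side lifts $h := g_r T_u^{K^2}$. Since $T_u(e, d) = (e, d + e)$, formula
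\eqref{dshift} gives $T_u^{K^2} v_1 = v_{r + 1}$. By \eqref{neighbours} and periodicity,
$$
h l_0 = l_r = l_0 \quad \text{and} \quad
h l_1 = h(u + e_1 v_1) = g_r(u + e_{r + 1} v_{r + 1}) = l_{r + 1} = l_1.
$$
So $h = 1$, and the left hand side of \eqref{monodromy} is a power of $z$.

To find the exponent, let $\theta_0$ be an argument of $u$. Then
$\theta_i := \tau_{v_1} \cdots \tau_{v_i}(\theta_0)$ is an argument of $l_i$. By
\eqref{smallstep} we have $\theta_0 \leq \tau_{v_i}(\theta_0) < \theta_0 + \pi$, and
applying $\tau_{v_1} \cdots \tau_{v_{i - 1}}$ gives
$\theta_{i - 1} \leq \theta_i < \theta_{i - 1} + \pi$. So $\theta_i - \theta_{i - 1}$ is
the angle from $l_{i - 1}$ to $l_i$, and $\theta_r = \theta_0 + 2\pi$ by Proposition
\ref{winding}. As $\tau_u$ fixes $\theta_0$, the exponent is $1$.
\end{proof}

\section{The main theorem}\label{mainsection}

We first translate Sections \ref{galesection} and \ref{windingsection} into toric
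geometry.

\begin{proposition}\label{surface}
Given a toric system with degrees, let $Y$ be the complete toric surface defined by the
fan of Proposition \ref{winding}, and let $D_i$ be the invariant prime divisor which
belongs to $l_i$.
\begin{enumerate}[(i)]
\item $Y$ has $r$ torus fixpoints, of types $\frac{1}{e_i^2}(1, d_i e_i - 1)$ for
$1 \leq i \leq r$.
\item $D_i \mapsto A_i$ defines an isometry $\Ch^1(Y)_\Q \to V$ which takes $K_Y$ to $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{neighbours}, $g_{i - 1}^{-1}$ takes the generators of $\sigma_i$ to $u$ and
$q := (e_i^2, d_i e_i - 1)$. The lattice $N$ is generated by $u$ and
$(1, 0) = \frac{1}{e_i^2}\big(q + (d_i e_i - 1) u\big)$, so \ref{affine} applies.

(ii) By Proposition \ref{gale} and \ref{complete}, the $D_i$ and the $A_i$ are spanning
sets with the same linear relations. So the map is a linear isomorphism, and it takes
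$K_Y = -\sum D_i$ to $K$. For $i \not\equiv j \pmod r$ we have
$D_i \cdot D_j = A_i \cdot A_j$ by \eqref{T1}, \eqref{neighbours} and \ref{complete}. A
relation with $m(l_i) \neq 0$ expresses $D_i$ through the other $D_j$, so $D_i^2 = A_i^2$
as well.
\end{proof}

\begin{theorem}\label{main}
Let $\mathbf{E} = \sh{E}_1, \dots, \sh{E}_n$ be a numerically exceptional sequence of
maximal length on a numerically rational surface $X$, with all $e_i \neq 0$, and put
$d_i = -K_X \cdot c_1(\sh{E}_i)$. Then $\gcd\{e_i, d_i\} = 1$ for all $i$, and
$\mathbf{E}$ canonically determines a complete toric surface $Y(\mathbf{E})$ with $n$
torus fixpoints. The $i$-th fixpoint is smooth if $e_i^2 = 1$ and is a $T$-singularity of
type $\frac{1}{e_i^2}(1, d_i e_i - 1)$ otherwise. The assignment $D_i \mapsto A_i$
induces a ring isomorphism $\Ch^*(Y(\mathbf{E}))_\Q \to \chnum^*(X)_\Q$ taking
$K_{Y(\mathbf{E})}$ to $K_X$.
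\end{theorem}

\begin{proof}
By Lemma \ref{intersections} and \ref{coprimeranks}, the $A_i, e_i, d_i$ form a toric
system with degrees in $V = \chnum^1(X)_\Q$, with $r = n$ and $K = K_X$; condition
\eqref{T2} holds by the definitions of $A_i$ and $d_i$. Let $Y(\mathbf{E})$ be the
surface of Proposition \ref{surface}. Proposition \ref{twelve} gives
$$
\sum_{i = 1}^n \gcd\{e_i, d_i\}^2 = 12 - K_X^2 = n,
$$
so every summand is $1$, and the fixpoints are as claimed. Both graded rings are $\Q$ in
degree $0$ and, via the degree of zero-cycles, in degree $2$. Hence the isometry in
degree $1$ extends to a ring isomorphism.
\end{proof}

The construction involves no choices. Moreover, Proposition \ref{gale} identifies $M$
with the lattice of relations among the $A_i$, and $l_i$ with the $i$-th coordinate
function on this lattice. This is the definition of the Gale dual in \cite[\S 6]{Per18},
so $Y(\mathbf{E})$ is Perling's surface.

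Objects of rank zero are handled by an orthogonal projection. The following statement
contains \cite[Theorems 11.1 and 4.11]{Per18}.

\begin{theorem}\label{mainzero}
Let $\mathbf{E} = \sh{E}_1, \dots, \sh{E}_n$ be any numerically exceptional sequence of
maximal length on a numerically rational surface $X$. Let $\sh{F}_1, \dots, \sh{F}_r$ be
its members of nonzero rank, in order, and put $f_j = \rk \sh{F}_j$. Then $\mathbf{E}$
canonically determines a complete toric surface with $r$ torus fixpoints, of types
$\frac{1}{f_j^2}(1, k_j f_j - 1)$ with $\gcd\{f_j, k_j\} = 1$. Moreover,
$K_X \cdot c_1(\sh{E}_i) = \pm 1$ whenever $e_i = 0$.
\end{theorem}

\begin{proof}
Let $P = \{1 \leq i \leq n \mid e_i = 0\}$ and put $Z_i = c_1(\sh{E}_i)$ for $i \in P$.
By \eqref{RR}, these $n - r$ classes are pairwise orthogonal and have square $-1$. Their
orthogonal complement $V \subseteq \chnum^1(X)_\Q$ therefore has dimension $r - 2$ and
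signature $(1, r - 3)$; in particular $r \geq 3$. The orthogonal projection onto $V$ is
$\tilde{D} = D + \sum_{i \in P} (D \cdot Z_i) Z_i$. It preserves integrality and satisfies
\begin{equation}\label{projection}
\tilde{C} \cdot \tilde{D} = \tilde{C} \cdot D
= C \cdot D + \sum_{i \in P} (C \cdot Z_i)(D \cdot Z_i).
\end{equation}

Let $A_j$ be the classes which Lemma \ref{intersections} attaches to
$\sh{F}_1, \dots, \sh{F}_r$, and fix $i \in P$. The objects of nonzero rank among
$\sh{E}_{i + 1}, \dots, \sh{E}_{i + n - 1}$ are $r$ consecutive members
$\sh{F}_{s + 1}, \dots, \sh{F}_{s + r}$ of the cyclic extension. For $s < j < s + r$,
formulas \eqref{RR} and \eqref{helix} give
$$
A_j \cdot Z_i = -\chi\big([\sh{F}_{j + 1}]/f_{j + 1} - [\sh{F}_j]/f_j, \ [\sh{E}_i]\big) = 0.
$$
So each $Z_i$ is orthogonal to all but at most one of $A_1, \dots, A_r$. By
\eqref{projection}, $\tilde{A}_j \cdot \tilde{A}_{j'} = A_j \cdot A_{j'}$ for
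$j \not\equiv j' \pmod r$. Hence the $\tilde{A}_j$, the $f_j$ and the integers
$k_j := -\tilde{K}_X \cdot c_1(\sh{F}_j)$ form a toric system with degrees in $V$, with
$K = \tilde{K}_X$. Proposition \ref{surface} provides the toric surface. Proposition
\ref{twelve} and \eqref{projection} give
$$
\sum_{i \in P} (K_X \cdot Z_i)^2 + \sum_{j = 1}^r \gcd\{f_j, k_j\}^2 = 12 - K_X^2 = n.
$$
Since $K_X \cdot Z_i \equiv Z_i^2 \pmod 2$ is odd, all $n$ summands are positive
integers. So each of them is $1$.
\end{proof}

\section{Some remarks on the hypotheses}\label{remarkssection}

\begin{sub}
The condition $\chi(\sh{O}_X) = 1$ was never used, and $K_X^2 = 12 - n$ entered only in
the final counts. So consider any smooth complete surface with a numerically exceptional
sequence of maximal length and nonzero ranks. The toric surface and the ring isomorphism
still exist, and
$$
12 - n - K_X^2 = \sum_{i = 1}^n \big(\gcd\{e_i, d_i\}^2 - 1\big).
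$$
Thus $K_X^2 = 12 - n$ is also necessary for the coprimality in Theorem \ref{main}.
\end{sub}

\begin{sub}
In this generality, write $(e_i, d_i) = c \, (e, d)$ with $e, d$ coprime. The $i$-th
fixpoint has type $\frac{1}{c^2 e^2}(1, c^2 d e - 1)$, which over $\mathbb{C}$ is a
singularity of class $T$ with Milnor number $c^2 - 1$. Proposition \ref{twelve} can
therefore be read as a toric case of Noether's formula for surfaces with
$T$-singularities \cite[\S 2]{HP10}. Our proof does not depend on that formula.
\end{sub}

\section*{Appendix: Facts on toric surfaces}

\setcounter{theorem}{0}
\renewcommand{\thesection}{A}

Our toric surfaces are split over the ground field. For the following facts see
\cite[\S\S 4.1, 8.2, 10.1, 12.5]{CLS11}.

\begin{sub}[\bf Fixpoints]\label{affine}
Torus fixpoints correspond to two-dimensional cones. Suppose that such a cone has
primitive generators $p, q$ with $\det(p, q) = \Delta > 0$, and that $N$ is generated by
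$p$, $q$ and $\frac{1}{\Delta}(q + kp)$. Then its affine chart is
$\mathbb{A}^2/\mu_\Delta$, where $\mu_\Delta$ acts with weights $(1, k)$, and the
fixpoint is said to have type $\frac{1}{\Delta}(1, k)$. It is smooth if and only if
$\Delta = 1$.
\end{sub}

\begin{sub}[\bf Divisors]\label{complete}
Let $Y$ be the surface of a complete fan with primitive ray generators $l_1, \dots, l_r$
in counterclockwise order. The space $\Ch^1(Y)_\Q$ is generated by the invariant prime
divisors $D_i$, subject exactly to the relations $\sum_i m(l_i) D_i = 0$ for
$m \in M_\Q$, and $K_Y = -\sum_i D_i$. The degree identifies $\Ch^2(Y)_\Q$ with $\Q$. We
have $D_{i - 1} \cdot D_i = 1/\det(l_{i - 1}, l_i)$, and $D_i \cdot D_j = 0$ if
$j \not\equiv i - 1, i, i + 1 \pmod r$.
\end{sub}

\end{document}
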